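# Concurrent extremes without point-process convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dombry, Ribatet and Stoev proved that the partition recording which coordinatewise maxima of a sample come from the same observation converges to the corresponding partition of the max-stable limit. We give a short finite-dimensional proof of this theorem in full generality: deal the observations into finitely many piles and keep only the maximum of each pile. The same device shows in one line that the pairwise concurrence probability is Kendall's τ. It also gives the general formulas for this probability without Palm calculus, and a rate of convergence.

## 1. The theorem

Fix $k\ge2$ and write $[k]=\{1,\dots,k\}$. A vector $x\in\mathbb R^k$ has coordinates $x(1),\dots,x(k)$. Operations and inequalities between vectors are coordinatewise.

In a finite or countable family $(x_i)$ of vectors, the index $i$ *wins* coordinate $j$ if
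$$x_i(j)>\sup_{\ell\ne i}x_\ell(j).$$
If every coordinate has a winner, the *hitting scenario* $H((x_i))$ is the partition of $[k]$ in which two coordinates share a block exactly when they have the same winner. Strictly increasing transformations of the coordinates do not change it.

**The sample.** Let $X_1,X_2,\dots$ be i.i.d. random vectors in $\mathbb R^k$ with continuous margins. Almost surely there are no ties, and the *sample hitting scenario* is
$$\pi_n=H(X_1,\dots,X_n).$$

**The limit.** Let $(\zeta_i)$ be a Poisson process on $(0,\infty)$ with intensity $\zeta^{-2}d\zeta$. Independently, let $(Y_i)$ be i.i.d. copies of a nonnegative vector $Y$ with $\mathbb E\,Y(j)=1$ for all $j$. Put
$$\varphi_i=\zeta_iY_i,\qquad \eta=\max_i\varphi_i,\qquad \pi=H((\varphi_i)_{i\ge1}).$$
The partition $\pi$ is the *extremal hitting scenario*. It is well defined for the usual reason. The positive values among the $\varphi_i(j)$ form a Poisson process whose mean number of points above $z>0$ is $1/z$. Almost surely this process is infinite, has no multiple points, and has finitely many points above each positive level. So coordinate $j$ has a winner. Also $\mathbb P(\eta(j)\le z)=e^{-1/z}$, so the distribution function $G$ of $\eta$ is continuous.

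**Theorem 1** (Dombry–Ribatet–Stoev [3, Theorem 1]). *Let $h$ act on each coordinate by a strictly increasing function. Suppose that, for some vectors $a_n>0$ and $b_n$,*
$$\frac{\max_{i\le n}h(X_i)-b_n}{a_n}\Longrightarrow\eta .$$
*Then $\mathbb P(\pi_n=\sigma)\to\mathbb P(\pi=\sigma)$ for every partition $\sigma$ of $[k]$.*

In [3] the vectors are the values of processes at sites $s_1,\dots,s_k$, and only these values enter the statement. Write $|\sigma|$ for the number of blocks of $\sigma$. The theorem implies that the sample concurrence probability $p_n=\mathbb P(|\pi_n|=1)$ converges to the *extremal concurrence probability* $p=\mathbb P(|\pi|=1)$.

## 2. Earlier proofs and what is new

The simplest earlier proof of the full theorem that I know is the one in [3]. It applies the continuous mapping theorem on the space of point measures on $[0,\infty]^k\setminus\{0\}$ with the vague topology, and it needs two inputs.

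* Convergence of maxima implies convergence of the whole normalized sample to a Poisson process. This theorem is cited from Resnick [7]. It rests on vague convergence to the exponent measure and on the weak convergence theory of random measures.
* The map $H$ is continuous at point measures with unique winners. This is argued in [3, Appendix A.1] by truncating to a compact set and matching atoms.

The other approaches I know need extra hypotheses or treat only one partition. Stephenson and Tawn [8] obtained the limit earlier by calculating the joint density of the maxima and the partition, which requires smoothness; see also Wadsworth [10]. Convergence of the single probability $p_n$ goes back to Gnedin (see the account in [5]). Further proofs of it are given by Dombry, Falk and Zott [2, Theorem 3.1], for processes, and by Hashorva [5]. They use uniform integrability and truncation of integrals, respectively.

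**The new contribution is the proof in Section 3.** It replaces both inputs above by a union bound and the identity $F^{r}=(F^n)^{r/n}$. It uses no convergence of point processes, no vague topology, no densities and no formula for $G$. It relies on two textbook facts.

* *Poisson splitting* [6, §5.1]. If the points of a Poisson process are assigned independently and uniformly to $m$ piles, then the piles are i.i.d. Poisson processes, each with $1/m$ times the original intensity.
* *Continuous mapping in Euclidean space.* If the distribution functions of random vectors $W_n$ converge to that of $W$, and $f$ is almost surely continuous at $W$, then $f(W_n)\Rightarrow f(W)$.

Splitting a sample into blocks is classical in the theory of max-infinite divisibility [1]. Random allocation of Poisson points appears in [3, Appendix A.2], where it is used to compute $p_n-p$ for exactly max-stable data. The observation made here is that these two ideas together prove the limit theorem itself.

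Sections 4 and 5 are further applications of the same device and are not needed for Theorem 1. Section 4 reproves the three formulas for $p$ in [3]. Section 5 gives a rate of convergence that, to my knowledge, is new in this generality.

## 3. Proof of Theorem 1

Replace $X_1,\dots,X_n$ by the vectors $(h(X_i)-b_n)/a_n$. This does not change $\pi_n$. If $F_n$ is their common distribution function, the hypothesis says that $F_n^{\,n}\to G$ pointwise.

Fix $m\ge2$ and let $n\ge m$. Using randomness independent of the vectors, form $m$ piles in each model.

* Shuffle the sample and deal it like a pack of cards, so that pile $c$ has a deterministic size $n_c\in\{\lfloor n/m\rfloor,\lceil n/m\rceil\}$.
* Put each Poisson point $\varphi_i$ in an independent, uniformly chosen pile.

Let $Z^n=(Z^n_1,\dots,Z^n_m)$ and $Z=(Z_1,\dots,Z_m)$ list the coordinatewise maxima of the piles in the two models. Both are random elements of $\mathbb R^{mk}$.

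**Step 1. Passing to pile maxima rarely changes the scenario.** In either model, each coordinate is won by the pile that contains its original winner. So the scenario changes only if two distinct winners share a pile.

Two given points share a pile with probability at most $1/m$. This is clear for the Poisson points. In the sample, a given point has at most $\lceil n/m\rceil-1\le (n-1)/m$ pile-mates, chosen uniformly from the other $n-1$ points. There are at most $k$ winners, so conditioning on the vectors and taking a union bound gives
$$\mathbb P\big(H(Z^n)\ne\pi_n\big)\le\frac1m\binom k2,\qquad
\mathbb P\big(H(Z)\ne\pi\big)\le\frac1m\binom k2. \tag{1}$$

**Step 2. The pile maxima converge.** By Poisson splitting, $Z_1,\dots,Z_m$ are i.i.d. Their maximum is $\eta$, so each has distribution function $G^{1/m}$. The vectors $Z^n_1,\dots,Z^n_m$ are also independent, with distribution functions
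$$F_n^{\,n_c}=(F_n^{\,n})^{n_c/n}\longrightarrow G^{1/m}.$$
Hence the joint distribution function of $Z^n$ converges to that of $Z$.

**Step 3. Conclusion.** Almost surely every coordinate has a winner among $Z_1,\dots,Z_m$, as noted in Step 1. These winners are specified by finitely many strict inequalities, so $H$ is constant in a neighbourhood of $Z$. Therefore $H(Z^n)\Rightarrow H(Z)$. By (1), for every partition $\sigma$,
$$\limsup_{n\to\infty}\big|\mathbb P(\pi_n=\sigma)-\mathbb P(\pi=\sigma)\big|\le\frac{k(k-1)}m .$$
Let $m\to\infty$. ∎

**Remark.** Max-stability was never used. Take any triangular array whose $n$th row consists of $n$ i.i.d. vectors with continuous margins, and any Poisson process of vectors in which every coordinate almost surely has a winner. The same proof, with Step 2 read at continuity points of $G$, shows that convergence of the row maxima to the Poisson maximum implies convergence of the hitting scenarios. This covers the max-infinitely divisible hitting partitions of Stoev and Wang [9].

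## 4. The formulas for the concurrence probability

For nonempty $J\subseteq[k]$ and $x>0$, put
$$G_J(x)=\mathbb P\big(\eta(j)\le x(j)\text{ for all }j\in J\big),\qquad
V_J(x)=\mathbb E\max_{j\in J}\frac{Y(j)}{x(j)}.$$
The number of points $\varphi_i$ that exceed $x$ in some coordinate of $J$ is Poisson with mean $V_J(x)$, so $G_J=e^{-V_J}$. In particular, $t\eta$ has distribution function $G^t$ for every $t>0$. Write $V=V_{[k]}$, with $V(y)=\infty$ if some $y(j)=0$. Let $\eta'$ be an independent copy of $\eta$.

**Theorem 2** ([3, Theorems 2–4]).

(a) *If $k=2$, then $p$ equals Kendall's coefficient*
$$\tau=\mathbb E\big[\operatorname{sign}(\eta(1)-\eta'(1))\operatorname{sign}(\eta(2)-\eta'(2))\big].$$

(b) *For every $k$, $\ p=\sum_{\emptyset\ne J\subseteq[k]}(-1)^{|J|}\,\mathbb E\log G_J(\eta)$.*

(c) *For every $k$, $\ p=\mathbb E[1/V(Y)]$.*

In [3], parts (b) and (c) come from the Slivnyak–Mecke formula. Part (a) is then deduced from (b) and the law of $G(\eta)$ found by Ghoudi, Khoudraji and Rivest [4]. We need neither result.

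*Proof.* (a) Use two piles. By Step 2, $2Z_1$ and $2Z_2$ are independent copies of $\eta$. Let $\varepsilon_i$ be $+1$ if $\varphi_i$ is in the first pile and $-1$ otherwise, and let $w_j$ be the winner of coordinate $j$. Then $\operatorname{sign}(Z_1(j)-Z_2(j))=\varepsilon_{w_j}$. The $\varepsilon_i$ are independent fair signs, independent of $(w_1,w_2)$, so
$$\tau=\mathbb E[\varepsilon_{w_1}\varepsilon_{w_2}]=\mathbb P(w_1=w_2)=p.$$

(b) Use $m+1$ piles. The first pile contains all the winners with probability $\mathbb E[(m+1)^{-|\pi|}]$. By Step 2, its maximum and the maximum of the other $m$ piles are jointly distributed as $(\eta',m\eta)/(m+1)$. Conditioning on $\eta$ and using inclusion–exclusion,
$$\mathbb E\big[(m+1)^{-|\pi|}\big]=\mathbb P(\eta'>m\eta)
=\sum_{\emptyset\ne J\subseteq[k]}(-1)^{|J|}\,\mathbb E\big[G_J(\eta)^{1/m}-1\big].$$
Here we used $G_J(mx)=G_J(x)^{1/m}$ and $\sum_{J\ne\emptyset}(-1)^{|J|}=-1$.

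Multiply by $m$ and let $m\to\infty$. The left side tends to $p$. On the right, $m(G_J(\eta)^{1/m}-1)\to\log G_J(\eta)$. The convergence is dominated by $V_J(\eta)\le\sum_{j\in J}1/\eta(j)$, which is integrable because each $1/\eta(j)$ is standard exponential.

(c) We finish with calculations found in [5] and [2, Lemma 3.3]. Take $Y$ independent of $\eta$. Part (b) and the identity $\min_j u_j=\sum_{J\ne\emptyset}(-1)^{|J|+1}\max_{j\in J}u_j$ give
$$p=\mathbb E\min_j \frac{Y(j)}{\eta(j)}.$$
For fixed $y>0$ and $u>0$,
$$\mathbb P\Big(\min_j \frac{y(j)}{\eta(j)}\ge u\Big)=G(y/u)=e^{-uV(y)},$$
so this minimum has mean $1/V(y)$. If some $y(j)=0$, then the minimum and $1/V(y)$ both vanish. Integrate over the law of $Y$. ∎

## 5. A rate of convergence

In fact $k$ piles are enough, because the effect of merging winners can be inverted. This transfers any rate of convergence for the maxima to the hitting scenarios. For exactly max-stable data, errors of order $1/n$ were already known: see [3, Appendix A.2] for $p_n$, and [10, (13)] for all partitions when there is a density.

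**Theorem 3.** *In the setting of Theorem 1, let $\delta_q=\sup_x|F_q(x)^q-G(x)|$, with $F_q$ as in Section 3. There is a constant $C_k$, depending only on $k$, such that for all $n\ge k$,*
$$\sum_\sigma\big|\mathbb P(\pi_n=\sigma)-\mathbb P(\pi=\sigma)\big|
\le C_k\Big(\delta_{\lfloor n/k\rfloor}+\frac1n\Big).$$

*Proof.* Regard the laws $\mu_n$ of $\pi_n$ and $\mu$ of $\pi$ as row vectors, with the $\ell^1$ norm. Put $q=\lfloor n/k\rfloor$ and $N=kq\ge n/2$. The winner of each coordinate is uniform on $\{1,\dots,n\}$. So the last $n-N<k$ observations contain a winner with probability at most $k^2/n$, and
$$\|\mu_n-\mu_N\|\le 2k^2/n. \tag{2}$$
Apply the construction of Section 3 to $N$ observations, with $m=k$ piles. Let $\nu_N$ and $\nu$ be the laws of $H(Z^N)$ and $H(Z)$.

Let $K$ be the transition matrix of the following operation on partitions: give the blocks independent uniform labels in $[k]$, and merge blocks with equal labels. When partitions are ordered by their number of blocks, $K$ is triangular. Its diagonal entries are
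$$K(\sigma,\sigma)=\frac{k(k-1)\cdots(k-|\sigma|+1)}{k^{|\sigma|}}>0.$$
So $K$ is invertible, and it depends only on $k$.

The Poisson winners receive independent uniform piles. The positions of the distinct sample winners in the shuffled pack are drawn without replacement from $\{1,\dots,N\}$. Drawing with replacement would give them independent uniform piles, and the two draws can be coupled to agree with probability at least $1-\binom k2/N$. Hence
$$\nu=\mu K,\qquad \|\nu_N-\mu_NK\|\le k^2/N. \tag{3}$$

After increasing affine changes of the coordinates, the $k$ pile maxima are i.i.d. with distribution function $F_q^{\,q}$ in the sample model and $G$ in the Poisson model. Both laws have continuous margins. Pass from the first model to the second by replacing these $k$ independent vectors one at a time.

When replacing a vector $z$, condition on the other $k-1$ vectors and let $y$ be their maximum. Almost surely the scenario is then determined by $S=\{j:z(j)\le y(j)\}$. By inclusion–exclusion,
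$$\mathbb P(S=A)=\sum_{A\subseteq J\subseteq[k]}(-1)^{|J\setminus A|}\,
\mathbb P\big(z(j)\le y(j)\text{ for all }j\in J\big).$$
The replacement changes each term by at most $\delta_q$, and there are $3^k$ pairs $A\subseteq J$. Summing over the $k$ replacements gives
$$\|\nu_N-\nu\|\le k3^k\delta_q. \tag{4}$$

By (3) and (4), $\|(\mu_N-\mu)K\|\le k3^k\delta_q+2k^2/n$. Apply $K^{-1}$ and use (2). ∎

The order of the term $1/n$ cannot be improved. If $k=2$ and $X_1$ has independent unit Fréchet coordinates, the natural normalization gives $\delta_q=0$, while $p_n=1/n$ and $p=0$.
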